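\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PSL}{\operatorname{PSL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
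\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Equivalence of Fell bundles and exact functors]{Equivalence of Fell bundles\\ and exact crossed product functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie and Ferraro proved that equivalent Fell bundles over a locally compact group have Morita-Rieffel equivalent cross-sectional algebras for every functor with the hereditary subbundle property. We replace this hypothesis by a necessary and sufficient one, which for exact functors is a condition on $2\times2$ matrices. The condition holds automatically for the smallest exact crossed product functor on Fell bundles. We then show that the analogous statement for actions is false. There is a finitely generated group with the Haagerup property whose smallest exact crossed product is not Morita compatible, and whose Baum--Guentner--Willett group $C^*$-algebra is not the reduced one. This answers two questions of Buss, Echterhoff and Willett.
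\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the eighties that Morita equivalent actions have Morita-Rieffel equivalent crossed products, both full and reduced \cite{Co}. Abadie and Ferraro \cite{AF} extended this principle to arbitrary Fell bundles over a locally compact group, and to other completions. They consider functors $\mu$ which assign to each Fell bundle $\Bcal$ a quotient $C^*_\mu(\Bcal)$ of its full cross-sectional algebra. Their theorem says that an $\Acal$-$\Bcal$-equivalence bundle gives a $C^*_\mu(\Acal)$-$C^*_\mu(\Bcal)$-equivalence bimodule, provided that $\mu$ sends all inclusions of hereditary subbundles to injective maps \cite[Theorem~4.5, Propositions~4.13 and~4.15]{AF}. With Buss they showed that every Fell bundle is equivalent to the bundle of an action \cite{ABF}. For actions, the corresponding hypothesis characterizes the correspondence functors of \cite{BEW1}, and Morita compatible functors were extended from actions to Fell bundles in \cite{BE}.

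In the present work we determine exactly when the conclusion of the Abadie--Ferraro theorem holds. Call $\mu$ \emph{stable} if it is injective on the inclusion of each bundle as a corner of its bundles of $2\times2$ matrices with shifted grading. We prove that $\mu$ preserves equivalence if and only if it is stable and continuous along certain directed unions (Theorem~\ref{thm:main}). This is strictly weaker than the hypothesis of \cite{AF}. For exact functors stability alone suffices (Theorem~\ref{thm:exact}). It follows that the smallest exact crossed product functor $\eps$ on Fell bundles, whose definition does not mention bimodules, preserves equivalence (Theorem~\ref{thm:smallest}). These results hold for all locally compact groups, with no assumption of saturation or separability.

The same problem for actions has a longer history. In their reformulation of the Baum--Connes conjecture, Baum, Guentner and Willett \cite{BGW} use the smallest crossed product that is both exact and Morita compatible. Buss, Echterhoff and Willett asked whether its group algebra is always $C^*_r(G)$, and whether it agrees with the smallest exact crossed product \cite[Questions Q1 and Q2]{BEW2}. They announced affirmative answers, but a gap found by Kubota reopened both questions \cite{BEW3}.

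We answer both in the negative. For discrete groups the functor of \cite{BGW} turns out to be the restriction of $\eps$ to actions. We construct a finitely generated group $G$ with the Haagerup property such that $C^*_\eps(G)\neq C^*_r(G)$ (Theorem~\ref{thm:gap}). As a consequence, Morita equivalent actions can have smallest exact crossed products which are not Morita-Rieffel equivalent through any bimodule (Theorem~\ref{thm:actions}). So Morita invariance is automatic for the smallest exact functor on Fell bundles, but not for the smallest exact functor on actions. We do not know a characterization of the groups for which the two agree.

Our group is a wreath product over one of Osajda's groups \cite{Os}. The device of letting an abelian normal subgroup select subgraphs of bounded degree in a Cayley graph appears in the recent counterexamples to the Baum--Connes conjecture \cite{OAI2,Yu}. The element whose norms we estimate is a version with phases of the operator in \cite[Section~2]{Yu}. Those works produce a spectral gap in one reduced algebra. We produce a discontinuity of the reduced norm along a sequence of groups that cover $G$, and our $G$ satisfies the Baum--Connes conjecture by \cite{HK}.

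\medskip
The article is arranged as follows. Section~2 contains the characterization of the functors that preserve equivalence, together with examples that separate the conditions involved. Section~3 deals with exact functors and compares $\eps$ with crossed products by actions. In Section~4 we bound the norm of $C^*_\eps(G)$ from both sides, construct the counterexample, and finish with a complement on $K$-theory.

\section{Functors that preserve equivalence}

\subsection{Preliminaries and notation}
Until further notice $G$ is a locally compact Hausdorff group with unit $e$. We use the terminology of \cite{AF} and the numbering of its arXiv version. The fiber of a bundle $\Bcal$ over $t$ is $B_t$. We freely use three facts about Banach bundles \cite[II.13.18, II.13.16, II.14.6]{FD}:
\begin{itemize}
\item A fiberwise dense vector space of sections with continuous norms determines a bundle topology.
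\item A fiberwise linear contraction that takes such a space to continuous sections is continuous.
\item A fiberwise dense $C(G)$-submodule of $C_c(\Bcal)$ is dense in the inductive limit topology.
\end{itemize}

A Fell subbundle $\Acal\subset\Bcal$ is \emph{hereditary} if $\Acal\Bcal\Acal\subset\Acal$. In that case $C^*(\Acal)$ is a hereditary $C^*$-subalgebra of $C^*(\Bcal)$ \cite[Theorem~4.3]{AF}. We call $\Acal$ \emph{full} if the sets $B_t^*A_eB_t$, $t\in G$, span a dense subspace of $B_e$. An $\Acal$-$\Bcal$-equivalence bundle $\Xcal$ has a linking Fell bundle $\Lb(\Xcal)$, with fibers
\[
\begin{pmatrix}A_t&X_t\\ \widetilde X_{t^{-1}}&B_t\end{pmatrix},
\]
in which $\Acal$ and $\Bcal$ are full and hereditary. The closure $C^*(\Xcal)$ of $C_c(\Xcal)$ in $C^*(\Lb(\Xcal))$ is a $C^*(\Acal)$-$C^*(\Bcal)$-equivalence bimodule \cite[Theorems~3.2 and~4.5]{AF}.

A \emph{pseudo crossed product functor} $\mu$, or just a \emph{functor}, assigns to every Fell bundle $\Bcal$ over $G$ a quotient $C^*_\mu(\Bcal)=C^*(\Bcal)/I^\Bcal_\mu$, in such a way that morphisms of bundles are contractive for the resulting seminorms $\|\cdot\|_{\mu,\Bcal}$. Functors are ordered by their seminorms. A \emph{crossed product functor} is one that dominates the reduced functor $r$.

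We say that a Fell subbundle $\Acal\subset\Bcal$ is \emph{$\mu$-isometric} if $\|f\|_{\mu,\Acal}=\|f\|_{\mu,\Bcal}$ for all $f\in C_c(\Acal)$. Every Fell subbundle is $r$-isometric \cite[Proposition~3.2]{Ab}. The \emph{hereditary subbundle property} of \cite{AF} says that all hereditary subbundles are $\mu$-isometric.

\begin{definition}
A functor $\mu$ \emph{preserves equivalence} if, for every $\Acal$-$\Bcal$-equivalence bundle $\Xcal$, the bimodule $C^*(\Xcal)$ induces $I^\Bcal_\mu$ to $I^\Acal_\mu$.
\end{definition}

By the Rieffel correspondence this means that
\begin{equation}\label{eq:norms}
\|f*f^*\|_{\mu,\Acal}=\|f^**f\|_{\mu,\Bcal}\qquad\text{for all }f\in C_c(\Xcal).
\end{equation}
In other words, $C_c(\Xcal)$ completes to a $C^*_\mu(\Acal)$-$C^*_\mu(\Bcal)$-equivalence bimodule. The $C^*$-identity gives \eqref{eq:norms} whenever $\Acal$ and $\Bcal$ are $\mu$-isometric in $\Lb(\Xcal)$.

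\subsection{Matrix bundles}
Given $\tb=(t_0,\dots,t_n)\in G^{n+1}$, let $\Mb_\tb(\Bcal)$ be the bundle whose fiber over $s$ is
\[
\{(b_{ij})_{i,j=0}^n\colon b_{ij}\in B_{t_i^{-1}st_j}\}.
\]
We give it the matrix operations, the entrywise topology, and the operator norm coming from a representation of $\Bcal$ that is faithful on $B_e$. It is a Fell bundle, whose unit fiber is the $C^*$-algebra of \cite[Lemma~2.8]{AF}, and it depends functorially on $\Bcal$. When $t_0=e$ we identify $\Bcal$ with the $(0,0)$ corner, which is full and hereditary.

\begin{definition}
A functor $\mu$ is \emph{stable} if $\Bcal$ is $\mu$-isometric in $\Mb_{(e,t)}(\Bcal)$ for every Fell bundle $\Bcal$ and every $t\in G$.

An \emph{exhaustion} of $\Bcal$ is an increasing net $(\Bcal^i)$ of Fell subbundles whose union is dense in each fiber. We say that $\mu$ is \emph{continuous along} $(\Bcal^i)$ if $\|f\|_{\mu,\Bcal}=\lim_i\|f\|_{\mu,\Bcal^i}$ for all $f\in\bigcup_iC_c(\Bcal^i)$.
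\end{definition}

\begin{lemma}\label{lem:matrices}
If $\mu$ is stable, then $\Bcal$ is $\mu$-isometric in $\Mb_{(e,t_1,\dots,t_n)}(\Bcal)$ for all $t_1,\dots,t_n\in G$.
\end{lemma}
\begin{proof}
By induction and stability, $\Bcal$ is $\mu$-isometric in
\[
\Mb_{(e,t_n)}\big(\Mb_{(e,t_1,\dots,t_{n-1})}(\Bcal)\big)
=\Mb_{(e,t_1,\dots,t_{n-1},t_n,t_nt_1,\dots,t_nt_{n-1})}(\Bcal).
\]
This inclusion factors through $\Mb_{(e,t_1,\dots,t_n)}(\Bcal)$, and both factors are contractive.
\end{proof}

\subsection{The equivalence theorem}
The next result has a purely algebraic relative in \cite{ERC}, where Morita invariance of graded algebraic $kk$-theory is studied through matrix stability.

\begin{theorem}\label{thm:main}
For a pseudo crossed product functor $\mu$ the following are equivalent:
\begin{enumerate}
\item $\mu$ preserves equivalence.
\item Every full hereditary subbundle is $\mu$-isometric.
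\item $\mu$ is stable, and it is continuous along exhaustions by full hereditary subbundles.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $\Acal\subset\Bcal$ be full and hereditary. The closed spans $X_t$ of $A_eB_t$ form an $\Acal$-$\Bcal$-equivalence bundle with the operations of $\Bcal$. For $f\in C_c(\Xcal)\subset C_c(\Bcal)$ we have $\|f*f^*\|_{\mu,\Bcal}=\|f^**f\|_{\mu,\Bcal}$. Thus $C^*(\Xcal)$ induces $I_\mu^\Bcal$ to $C^*(\Acal)\cap I_\mu^\Bcal$. By (1) this ideal is $I_\mu^\Acal$, which proves (2). It is clear that (2) implies (3).

Assume (3). Let $\Xcal$ be an $\Acal$-$\Bcal$-equivalence bundle and put $\Lcal=\Lb(\Xcal)$. By symmetry it suffices to show that $\Bcal$ is $\mu$-isometric in $\Lcal$. Represent $\Lcal$ on a Hilbert space $H$, isometrically on each fiber, and let $P$ be the projection onto $\overline{B_eH}$.

For a finite set $F=\{x_1,\dots,x_n\}\subset\Xcal$, with $x_i\in X_{t_i}$, put $\Mcal=\Mb_{(e,t_1,\dots,t_n)}(\Bcal)$. It acts on $(PH)^{n+1}$. Consider the row operator
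\[
x=(P,x_1,\dots,x_n)\colon (PH)^{n+1}\to H .
\]
Matrix multiplication shows that $xM_sx^*\subset L_s$ and $x^*L_sx\subset M_s$, and that $m\mapsto xmx^*$ takes continuous sections to continuous sections. Hence the closures $L^F_s$ of $xM_sx^*$ form a hereditary Fell subbundle $\Lcal^F$ of $\Lcal$. It contains $\Bcal$, so it is full. Using an approximate unit of $B_e$ as a matrix entry we see that it contains every $x_i$, and so every $x_i^*$ and $x_ix_j^*$. Since the inner products span a dense subspace of each fiber of $\Acal$ \cite[Lemma~2.7]{AF}, the net $(\Lcal^F)_F$ is an exhaustion of $\Lcal$.

Let $x=V|x|$ be the polar decomposition. We have $Px_i=0$, so $|x|=P\oplus g^{1/2}$, where $g=(x_i^*x_j)_{i,j=1}^n$ lies in the unit fiber of $\Mb_{(t_1,\dots,t_n)}(\Bcal)$. Define $\theta(l)=V^*lV$ for $l\in\Lcal^F$. Then
\[
\theta(xmx^*)=|x|\,m\,|x|\in M_s\qquad\text{for all }m\in M_s .
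\]
So $\theta$ is a fiberwise linear contraction $\Lcal^F\to\Mcal$, and the formula shows that it is continuous. It preserves adjoints, and it is multiplicative because $VV^*x=x$. Its restriction to $\Bcal$ is the corner inclusion. By Lemma~\ref{lem:matrices}, for $f\in C_c(\Bcal)$ we get
\[
\|f\|_{\mu,\Bcal}=\|\theta\circ f\|_{\mu,\Mcal}\le\|f\|_{\mu,\Lcal^F}\le\|f\|_{\mu,\Bcal}.
\]
Continuity along $(\Lcal^F)$ now gives $\|f\|_{\mu,\Lcal}=\|f\|_{\mu,\Bcal}$.
\end{proof}

The following examples are built by the method used for counterexamples in \cite[Section~2]{BEW1}. The first shows that Theorem~\ref{thm:main} applies to functors not covered by \cite{AF}.

\begin{example}
Let $\|f\|_\mu$ be the supremum of $\|f\|_r$ and of the norms $\|\pi(f)\|$, where $\pi$ runs over the representations of the bundle by compact operators. This is a crossed product functor.

It preserves equivalence. Indeed, let $\pi$ be such a representation of $\Bcal\subset\Lb(\Xcal)$. Since $C^*(\Bcal)$ is hereditary in $C^*(\Lb(\Xcal))$, there is a representation $\Pi$ of $\Lb(\Xcal)$ that restricts to $\pi\oplus0$. For $x\in\Xcal$ the operator $\Pi(x)^*\Pi(x)$ is compact, so $\Pi$ consists of compact operators. Thus $\Bcal$, and likewise $\Acal$, is $\mu$-isometric in $\Lb(\Xcal)$.

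If $G$ is not amenable, $\mu$ does not have the hereditary subbundle property. Consider $\Kb(\ell^2)\times G\subset\Bb(\ell^2)\times G$, a rank one projection $p$, and $f\in C_c(G)$. The norm of $pf$ in the first bundle is at least $|\int f|$. In the second it is $\|f\|_r$, because $\Bb(\ell^2)$ has no nonzero representation by compact operators.
\end{example}

\begin{example}
The supremum over all finite dimensional representations defines a stable functor. It vanishes on $\Kb(\ell^2)\times G$ but not on the equivalent bundle $\C\times G$. So continuity cannot be omitted from Theorem~\ref{thm:main}(3).
\end{example}

\section{Exact functors}

\subsection{Automatic continuity}
An \emph{extension} is a surjective morphism $q\colon\Ecal\to\Bcal$ whose fiberwise kernel $\Jcal$ is a Fell subbundle of $\Ecal$. A functor $\mu$ is \emph{exact} if every ideal of a Fell bundle is $\mu$-isometric and every extension gives an exact sequence
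\[
0\to C^*_\mu(\Jcal)\to C^*_\mu(\Ecal)\to C^*_\mu(\Bcal)\to0 .
\]
The full functor is exact. Indeed, ideals are hereditary, and a representation of $\Ecal$ that vanishes on $\Jcal$ descends to $\Bcal$. It remains continuous because $q\circ C_c(\Ecal)$ is dense in $C_c(\Bcal)$.

Call a representation of $C^*(\Bcal)$ a \emph{$\mu$-representation} if it vanishes on $I_\mu^\Bcal$. Then $\mu$ is exact if and only if the following hold:
\begin{enumerate}[(E1)]
\item If $\Jcal$ is an ideal of $\Bcal$, the extension to $C^*(\Bcal)$ of a nondegenerate $\mu$-representation of $C^*(\Jcal)$ is a $\mu$-representation.
\item If $q\colon\Ecal\to\Bcal$ is an extension, a representation of $C^*(\Bcal)$ is a $\mu$-representation as soon as its pullback to $C^*(\Ecal)$ is one.
\end{enumerate}

\begin{remark}\label{rem:seminorm}
Let $\mu$ be exact and let $q\colon\Ecal\to\Bcal$ be an extension with kernel $\Jcal$. If a $C^*$-seminorm $\Ncal\le\|\cdot\|_{\mu,\Ecal}$ vanishes on $C_c(\Jcal)$, then $\Ncal(h)\le\|q\circ h\|_{\mu,\Bcal}$ for all $h\in C_c(\Ecal)$.
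\end{remark}

\begin{lemma}\label{lem:continuity}
An exact functor is continuous along every exhaustion.
\end{lemma}
\begin{proof}
Let $(\Bcal^i)_{i\in\Lambda}$ be an exhaustion of $\Bcal$. Let $\Scal$ be the space of nets $u=(u_i)$, with $u_i\in C_c(\Bcal^i)$, that take finitely many values and are eventually constant. Let $\Scal_0$ consist of those that are eventually zero. For $f\in C_c(\Bcal^j)$, let $[f]_j\in\Scal$ be the net equal to $f$ for $i\ge j$ and to $0$ otherwise.

Let $E_s$ be the closure of $\{(u_i(s))_i\colon u\in\Scal\}$ in $\ell^\infty(\Lambda,B_s)$. The function $s\mapsto\|u(s)\|$ is a maximum of finitely many continuous functions, so $\Scal$ determines a Banach bundle $\Ecal$. If $u,v\in\Scal$ and $r\in G$, then $s\mapsto u(r)v(r^{-1}s)$ and $s\mapsto u(s^{-1})^*$ belong to $\Scal$. So $\Ecal$ is closed under the coordinatewise operations. For $u,v,w\in\Scal$, the functions $\|u(r)v(s)-w(rs)\|$ and $\|u(s)^*-v(s^{-1})\|$ are again finite maxima of continuous functions. By \cite[Proposition~3.1]{AF} the operations are continuous, and $\Ecal$ is a Fell bundle.

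The coordinate maps $\Ecal\to\Bcal^i$ and the limit map $q\colon\Ecal\to\Bcal$ are morphisms. On each fiber $q$ has dense and closed range, so it is surjective. Let $b\in E_s$ satisfy $q(b)=0$, and choose $u\in\Scal$ with $\|b-u(s)\|<\delta$. If $u_i=f$ for $i\ge j$, then $\|f(s)\|<\delta$. So $u-[f]_j\in\Scal_0$, and its value at $s$ is within $2\delta$ of $b$. Hence the kernel $\Jcal$ of $q$ is a Fell subbundle, and $\Scal_0$ is dense in $C_c(\Jcal)$.

The $C^*$-seminorm $\Ncal(h)=\limsup_i\|h_i\|_{\mu,\Bcal^i}$ on $C_c(\Ecal)$ is dominated by $\|\cdot\|_{\mu,\Ecal}$ and vanishes on $\Scal_0$. Remark~\ref{rem:seminorm}, applied to $h=[f]_j$, gives $\lim_i\|f\|_{\mu,\Bcal^i}\le\|f\|_{\mu,\Bcal}$. The opposite inequality follows from functoriality.
\end{proof}

\begin{theorem}\label{thm:exact}
For an exact functor $\mu$ the following are equivalent:
\begin{enumerate}
\item $\mu$ is stable.
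\item $\mu$ preserves equivalence.
\item $\mu$ has the hereditary subbundle property.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:continuity} show that (1) and (2) are equivalent and follow from (3). Assume (2) and let $\Acal\subset\Bcal$ be hereditary. Then $\Acal$ is full in the ideal $\Jcal$ it generates, whose fiber over $t$ is the closed span of the sets $B_s^*A_eB_{st}$, $s\in G$. So $\Acal$ is $\mu$-isometric in $\Jcal$ by Theorem~\ref{thm:main}, and $\Jcal$ is $\mu$-isometric in $\Bcal$ by exactness.
\end{proof}

Exactness does not imply stability. The abelianization of $C^*(\Bcal)$ satisfies (E1) and (E2), and it vanishes on $M_2(\C)\times G$ but not on $\C\times G$.

\subsection{The smallest exact functor}
The existence part of the next theorem is the infimum construction of \cite{BGW}. The point of the theorem is that stability need not be imposed on the competing functors.

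\begin{theorem}\label{thm:smallest}
For every functor $\nu$ there is a smallest exact functor $\eps(\nu)\ge\nu$. If $\nu$ is stable, then $\eps(\nu)$ has the hereditary subbundle property and preserves equivalence. This applies in particular to the smallest exact crossed product functor $\eps:=\eps(r)$.
\end{theorem}
\begin{proof}
For each $\Bcal$ take the closed sum of the ideals $I_\mu^\Bcal$, where $\mu$ runs over the exact functors that dominate $\nu$. The full functor is one of them. These sums are preserved by morphisms and contained in $I^\Bcal_\nu$, so they define a functor $\kappa\ge\nu$. A representation is a $\kappa$-representation exactly when it is a $\mu$-representation for all those $\mu$. Hence $\kappa$ satisfies (E1) and (E2), and it is the required functor $\eps(\nu)$.

Suppose that $\nu$ is stable and fix $t\in G$. Define a functor $\kappa'$ by
\[
\|f\|_{\kappa',\Bcal}=\|f\|_{\kappa,\Mb_{(e,t)}(\Bcal)},\qquad f\in C_c(\Bcal).
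\]
Since the corner inclusion is a morphism, $\kappa'\le\kappa$. Since $\nu$ is stable, $\kappa'\ge\nu$. The algebra $C^*_{\kappa'}(\Bcal)$ is the corner of $C^*_\kappa(\Mb_{(e,t)}(\Bcal))$ cut out by the multiplier projection $\operatorname{diag}(1,0)$, and the maps induced by morphisms commute with this compression. As $\Mb_{(e,t)}$ preserves ideals and extensions, $\kappa'$ is exact. Minimality gives $\kappa'=\kappa$. Thus $\kappa$ is stable, and Theorem~\ref{thm:exact} applies.
\end{proof}

\subsection{Comparison with crossed products by actions}\label{sub:actions}
From now on all groups are discrete. The Fell bundle of an action $\alpha$ on $A$ is denoted $\Bcal_\alpha$, and its elements are written $a\delta_t$. We put $A\rtimes_\eps G=C^*_\eps(\Bcal_\alpha)$ and $C^*_\eps(G)=\C\rtimes_\eps G$.

A \emph{crossed product} $\tau$ is a completion $A\rtimes_\tau G$, between the full and the reduced one, which is functorial for equivariant homomorphisms. It is \emph{exact} if it preserves short exact sequences. Let $\Kb_G=\Kb(\ell^2G)\otimes\Kb(\ell^2)$, with the action $\Ad(\lambda\otimes1)$. Following \cite{BGW}, $\tau$ is \emph{Morita compatible} if for every $A$ the isomorphism
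\[
\Phi\colon(A\otimes\Kb_G)\rtimes_{\max}G\to(A\rtimes_{\max}G)\otimes\Kb_G,\qquad
(a\otimes k)\delta_t\mapsto a\delta_t\otimes k(\lambda_t\otimes1),
\]
descends to an isomorphism of the $\tau$-completions.

We pass from actions to bundles through the algebra of kernels, as in \cite{Ab,ABF,BE}. Let $D(\Bcal)\subset C^*(\Bcal)\otimes\Kb_G$ be the closed span of the elements $b\otimes e_{r,s}\otimes k$ with $b\in B_{r^{-1}s}$ and $k\in\Kb(\ell^2)$. It is a $C^*$-subalgebra, invariant under the action on $\Kb_G$. The functor $D$ takes extensions to short exact sequences, since every element of $D(\Ecal)$ is the limit of its finite submatrices. Fix a rank one projection $p\in\Kb(\ell^2)$. The formula
\[
j(b)=(b\otimes e_{e,t}\otimes p)\delta_t,\qquad b\in B_t,
\]
identifies $\Bcal$ with the corner of the Fell bundle of $D(\Bcal)$ cut out by $1\otimes e_{e,e}\otimes p$. So
\[
\|f\|_{\tau^\sharp,\Bcal}:=\|j\circ f\|_{D(\Bcal)\rtimes_\tau G}
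\]
defines a crossed product functor $\tau^\sharp$ on Fell bundles.

\begin{theorem}\label{thm:bgw}
If $\tau$ is an exact crossed product, then $\tau^\sharp\ge\eps$. Moreover, $\rtimes_\eps$ is the smallest exact Morita compatible crossed product.
\end{theorem}
\begin{proof}
The algebra $C^*_{\tau^\sharp}(\Bcal)$ is a corner of $D(\Bcal)\rtimes_\tau G$, naturally in $\Bcal$. Hence $\tau^\sharp$ is exact if $\tau$ is, and then $\tau^\sharp\ge\eps$.

The map $a\delta_{r^{-1}s}\otimes e_{r,s}\otimes k\mapsto\alpha_r(a)\otimes e_{r,s}\otimes k$ is an equivariant isomorphism $D(\Bcal_\alpha)\cong A\otimes\Kb_G$. Under it, $\Phi(j\circ f)=f\otimes e_{e,e}\otimes p$. An ideal of $(A\rtimes_{\max}G)\otimes\Kb_G$ is determined by its intersection with this corner. So $\tau$ is Morita compatible if and only if $\tau^\sharp$ agrees with $\tau$ on actions. It follows that every exact Morita compatible $\tau$ dominates $\rtimes_\eps$. Finally, $\tau=\rtimes_\eps$ is exact, and it satisfies $\tau^\sharp=\eps$ by the hereditary subbundle property.
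\end{proof}

\begin{remark}\label{rem:BG}
Let $\rtimes_{\ex}$ be the smallest exact crossed product, obtained as an infimum as in Theorem~\ref{thm:smallest}. Then $\C\rtimes_{\ex}G=C^*_r(G)$ \cite{BEW2}. This fact is independent of the gaps reported in \cite{BEW3}. Indeed, consider the Brown--Guentner crossed product defined by the nondegenerate covariant pairs $(\pi,u)$ with $u$ weakly contained in $\lambda$ (see \cite[Section~2]{BEW1}). Its group algebra is $C^*_r(G)$. It is exact, because neither extension from an ideal nor descent to a quotient changes $u$.
\end{remark}

\section{The group algebra of the smallest exact functor}

\subsection{Two bounds for the norm}
We begin with an upper bound, a form of Herz's majorization principle. It shows that a counterexample cannot have the rapid decay property.

\begin{proposition}
For $x\in\C[G]$ we have $\|x\|_\eps\le\|\lambda(|x|)\|$, where $|x|$ is the pointwise modulus. If $G$ has the rapid decay property, then $C^*_\eps(G)=C^*_r(G)$.
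\end{proposition}
\begin{proof}
For $f\in C_c(\Bcal)$ put $|f|(t)=\|f(t)\|$. Consider the representations $\pi$ such that $\|\pi(f)\|\le\|\lambda(|f|)\|$ for all $f$. This class is closed under weak containment and under composition with morphisms. It contains $b\mapsto\rho(b)\otimes\lambda_t$ ($b\in B_t$) for every representation $\rho$. So it defines a crossed product functor. Condition (E1) holds because the extended representation is the strong limit of $f\mapsto\pi(u_if)$, where $(u_i)$ is an approximate unit of $J_e$. Condition (E2) holds because $f$ has lifts $h$ with $|h|\le(1+\delta)|f|$ for every $\delta>0$. Hence this functor dominates $\eps$.

Rapid decay gives a polynomial $P$ such that $\|\lambda(|x|)\|\le P(R)\|x\|_2\le P(R)\|x\|_r$ whenever $x$ is supported in the ball of radius $R$. Applying this to $(x^*x)^n$ we get $\|x\|_\eps^{2n}\le P(2nR)\|x\|_r^{2n}$. Now take roots and let $n\to\infty$.
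\end{proof}

The lower bound comes from an extension of $\C\times G$ that need not be the bundle of an action.

\begin{proposition}\label{prop:covers}
Let $G=W/N$, and let $G_n=W/N_n$ for normal subgroups $N_n\subset N$ of a group $W$. Suppose that each element of $N$ lies in $N_n$ for all large $n$. Then
\[
\limsup_n\|x\|_{C^*_r(G_n)}\le\|x\|_{C^*_\eps(G)}\qquad\text{for all }x\in\C[W].
\]
\end{proposition}
\begin{proof}
For $t\in G$ let $E_t\subset C^*(W)$ be the closed span of the coset $t\subset W$. These spaces form a Fell bundle $\Ecal$. The trivial character of $W$ gives an extension $\Ecal\to\C\times G$. The fiber $J_t$ of its kernel is the closed span of the differences $w-w'$, with $w,w'\in t$.

Let $\lambda_n$ be the representation of $W$ on $\ell^2(G_n)$. Consider the isometry $\delta_{wN_n}\mapsto\delta_{wN_n}\otimes\delta_{wN}$ into $\ell^2(G_n)\otimes\ell^2(G)$. It intertwines $\lambda_n(b)$ with $\lambda_n(b)\otimes\lambda_t$ for $b\in E_t$. By Fell's absorption principle \cite[Chapter~18]{Ex}, $\lambda_n$ factors through $C^*_r(\Ecal)$. So the $C^*$-seminorm $\Ncal(h)=\limsup_n\|\lambda_n(\sum_th(t))\|$ is dominated by $\|\cdot\|_{\eps,\Ecal}$. It vanishes on each $w-w'$ as above, hence on $C_c(\Jcal)$. Remark~\ref{rem:seminorm} finishes the proof.
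\end{proof}

\subsection{A small cancellation group}\label{sub:groups}
Put $p=1009$ and $d=p+1=1010$. For each prime $q\equiv1\pmod{4p}$, the Ramanujan graph $X^{p,q}$ of \cite{LPS} is a connected $d$-regular Cayley graph of $\PSL_2(\mathbb F_q)$. Its girth is at least $2\log_pq$ and its diameter is $O(\log q)$. Its adjacency eigenvalues other than $d$ have modulus at most $2\sqrt p<d/8$. Choose a recursive sequence $(\Theta_n)$ of these graphs whose girths $g_n$ satisfy $1<\lfloor g_n/24\rfloor<\lfloor g_{n+1}/24\rfloor$.

By \cite[Theorem~2.7]{Os}, the edges of all the $\Theta_n$ can be oriented and labelled by one finite set $S$ so that the following hold. An edge labelled $s$ reads $s^{-1}$ when traversed backwards, and paths have no backtracking.
\begin{enumerate}[(O1)]
\item The $d$ edges leaving a vertex read distinct elements of $S\sqcup S^{-1}$.
\item The label of a path of length at least $g_n/24$ in $\Theta_n$ is not the label of any other path in $\bigsqcup_m\Theta_m$.
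\end{enumerate}
The labelling can be taken recursive \cite[Remark~2.8]{Os}.

For each $n$ fix a finite connected regular cover $Y_n$ of $\Theta_n$ such that
\begin{equation}\label{eq:eigen}
\text{all adjacency eigenvalues of $Y_n$ are at least $-d/8$.}
\end{equation}
For instance we may take $Y_n=\Theta_n$. Let $Y_n^{(k)}$ be the cover of $Y_n$ given by the kernel of $\pi_1(Y_n)\to H_1(Y_n;\Z/k)$. This kernel is characteristic, so $Y_n^{(k)}$ is a regular cover of $\Theta_n$. We pull back the labelling and define
\[
\Gamma=\big\langle S\mid Y_1^{(2)},Y_2^{(2)},\dots\big\rangle,\qquad
\Gamma_n=\big\langle S\mid Y_1^{(2)},\dots,Y_{n-1}^{(2)},Y_n^{(4)}\big\rangle .
\]
The relations are the labels of the closed paths in the listed graphs. Since $Y_n^{(4)}$ covers $Y_n^{(2)}$, the group $\Gamma$ is a quotient of $\Gamma_n$. Each relation of $\Gamma$ holds in $\Gamma_n$ for large $n$.

\begin{remark}\label{rem:haagerup}
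Osajda proves that $\Gamma$ acts properly on a CAT(0) cubical complex if the girths of the regular covers $Y_n$ are chosen large enough \cite[Section~6]{Os}. Then $\Gamma$ has the Haagerup property.

Such a choice is compatible with \eqref{eq:eigen}. If $\Theta_n=X^{p,q}$, take a prime $q'>q$ with $q'\equiv1\pmod{4p}$. Let $Y_n$ be the Cayley graph of $\PSL_2(\mathbb F_q)\times\PSL_2(\mathbb F_{q'})$ for the diagonal generators. It is a regular cover of both $X^{p,q}$ and $X^{p,q'}$, so its girth is at least $2\log_pq'$. It is the congruence quotient of level $2qq'$ of the same tree, hence a Ramanujan graph \cite[Sections~7.3 and~7.4]{Lu}. It is not bipartite because the group is perfect.
\end{remark}

Suppose two paths in the graphs of one of our presentations have the same label, and one of them lies over $\Theta_n$ and has length at least $g_n/24$. By (O2) they have the same projection, so they differ by a deck transformation. In the language of \cite{GS}, pieces over $\Theta_n$ are shorter than $g_n/24$, and the presentations satisfy the condition $Gr'(1/6)$. We use two consequences, both found in the preliminary section of \cite{GS}.
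\begin{enumerate}[(S1)]
\item Every label-preserving map from one of the defining graphs to the Cayley graph is an embedding.
\item A simple closed path made of two geodesics with the same endpoints bounds a disc diagram whose faces read simple closed paths of the defining graphs and whose interior arcs are pieces. By Strebel's classification of bigons, either the diagram is a single face, or the two endpoints are interior to the exterior arcs of two distinct faces, each bounded by one exterior and one interior arc.
\end{enumerate}

We now work in the Cayley graph of $\Gamma$, which has an edge $(v,s)$ from $v$ to $vs$ for $v\in\Gamma$ and $s\in S$. Closed paths in $Y_n^{(2)}$ have even length, so the word lengths of adjacent vertices differ by one. We say that an edge \emph{descends} from its endpoint of larger length. A \emph{relator} is an embedded copy $R$ of some $Y_n^{(2)}$, and we write $g(R)=g_n$. By the argument with deck transformations,
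\begin{equation}\label{eq:overlap}
R=R'\quad\text{if they share a path of length at least }\min(g(R),g(R'))/24 .
\end{equation}
Let $V_R$ be the set of vertices $v$ such that some geodesic from $v$ to $e$ starts with a segment in $R$ of length at least $g(R)/4$.

\begin{lemma}\label{lem:geometry}
The sets $V_R$ are pairwise disjoint. If at least two edges descend from $v$, then each of them lies in a relator $R$ and has both endpoints in $V_R$.
\end{lemma}
\begin{proof}
We first claim that if two geodesics from a vertex $u$ to $e$ start with different edges, then some relator $R$ contains initial segments of both, of length at least $g(R)/3$.

Cut the geodesics where they first meet again and apply (S2). Let $\Pi$ be the face at $u$, and let $R$ be the relator containing the image of its boundary. Then $|\partial\Pi|\ge g(R)$. If $\Pi$ is the only face, each side has length $|\partial\Pi|/2$. Otherwise $\partial\Pi$ consists of initial segments of the two geodesics and one piece. Each segment has length at most $|\partial\Pi|/2$, so the other has length at least $|\partial\Pi|/2-g(R)/24\ge g(R)/3$. This proves the claim. The second assertion of the lemma follows, because $g(R)/3-1\ge g(R)/4$.

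Now let $v\in V_R\cap V_{R'}$, with geodesics $\gamma$ and $\gamma'$ as in the definition, and let $\ell$ be the length of their longest common initial segment. If $\ell\ge\min(g(R),g(R'))/8$, then $R=R'$ by \eqref{eq:overlap}. Otherwise apply the claim at the vertex where they separate, and call the resulting relator $R''$. It shares with $R$ a subpath of $\gamma$ of length at least
\[
\min\big(g(R'')/3,\ g(R)/4-\ell\big)\ge\min\big(g(R''),g(R)\big)/8 .
\]
So $R''=R$, and in the same way $R''=R'$.
\end{proof}

For a set $F$ of edges and a finitely supported function $\xi$ on the vertices put
\[
Q_F(\xi)=\sum_{(v,s)\in F}2\re\big(i\,\xi(vs)\overline{\xi(v)}\big).
\]

\begin{lemma}\label{lem:relator}
If all the edges of $F$ lie in one relator $R$, then $Q_F(\xi)\le\frac78d\,\|\xi\|^2$.
\end{lemma}
\begin{proof}
We may assume that $\xi$ is supported in $R$, and we identify $R$ with $Y_n^{(2)}$. Since $2\re(a\bar b)\le\frac12|a+b|^2$ and $R$ is $d$-regular,
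\[
Q_F(\xi)\le\frac12\sum_{(v,s)\in R}|i\xi(vs)+\xi(v)|^2=\frac12\big(d\|\xi\|^2+Q_R(\xi)\big).
\]
It remains to show that $Q_R(\xi)\le\frac34d\|\xi\|^2$.

The deck group of $R\to Y_n$ is an elementary abelian $2$-group that preserves $Q_R$. Its joint eigenspaces are orthogonal both for $Q_R$ and for the inner product. So we may assume that $\|\xi\|=1$ and that each deck transformation multiplies $\xi$ by a sign. Then $\zeta=\xi^2/|\xi|$, taken to be zero where $\xi$ vanishes, is a unit vector pulled back from $Y_n$.

For an edge $a=(v,s)$ of $R$ write $2\xi(vs)\overline{\xi(v)}=m_ae^{i\theta_a}$, with $m_a\ge0$. The adjacency form of $R$ takes the value $\sum m_a$ at $|\xi|$ and the value $\sum m_a\cos2\theta_a$ at $\zeta$. The first is at most $d$, and by \eqref{eq:eigen} the second is at least $-d/8$. Hence
\[
\sum m_a\sin^2\theta_a=\frac12\sum m_a(1-\cos2\theta_a)\le\frac9{16}d .
\]
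The Cauchy--Schwarz inequality gives $Q_R(\xi)=-\sum m_a\sin\theta_a\le\frac34d$.
\end{proof}

\begin{proposition}\label{prop:subgraphs}
Let $F$ be a set of edges of the Cayley graph of $\Gamma$ with at most $d$ edges at each vertex. Then $|Q_F(\xi)|\le950\,\|\xi\|^2$.
\end{proposition}
\begin{proof}
Let $F_0$ consist of the edges of $F$ that descend from a vertex having only one descending edge in the Cayley graph. If such an edge descends from $v$ to $w$, its contribution to $Q_F(\xi)$ is at most $\sqrt d\,|\xi(v)|^2+|\xi(w)|^2/\sqrt d$. Each vertex occurs at most once as $v$ and at most $d$ times as $w$. So $Q_{F_0}(\xi)\le2\sqrt d\,\|\xi\|^2$.

By Lemma~\ref{lem:geometry}, $F\setminus F_0$ is a disjoint union of sets $F_R$ of edges of $R$ with endpoints in $V_R$, and the $V_R$ are disjoint. Applying Lemma~\ref{lem:relator} to the restrictions $\xi|_{V_R}$ we obtain
\[
Q_F(\xi)\le\big(2\sqrt d+\tfrac78d\big)\|\xi\|^2\le950\,\|\xi\|^2 .
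\]
Multiplying $\xi$ by $-1$ on the vertices of odd length changes the sign of $Q_F(\xi)$, which gives the lower bound.
\end{proof}

\subsection{The wreath product}
Let $\Omega$ be the set of $d$-element subsets of $S\sqcup S^{-1}$. Let $Z$ be a cyclic group of order $|\Omega|$, and fix a bijection between its dual and $\Omega$. Then $\C[Z]$ is the algebra of functions on $\Omega$. For $s\in S\sqcup S^{-1}$ let $p_s\in\C[Z]$ be the indicator function of the sets that contain $s$. With $W=Z*\mathbb F_S$, where $\mathbb F_S$ is the free group on $S$, define (compare \cite[Section~2]{Yu})
\[
T=\sum_{s\in S}\big(i\,p_s\,s\,p_{s^{-1}}-i\,p_{s^{-1}}\,s^{-1}p_s\big)\in\C[W].
\]
We also write $T$ for the images of this selfadjoint element under quotient maps.

\begin{theorem}\label{thm:gap}
Let $G=Z\wr\Gamma=(\bigoplus_\Gamma Z)\rtimes\Gamma$. Then
\[
\|T\|_{C^*_r(G)}\le950\qquad\text{and}\qquad\|T\|_{C^*_\eps(G)}\ge1010 .
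\]
The group $G$ is finitely generated. For a suitable choice of the covers $Y_n$ it has the Haagerup property.
\end{theorem}
\begin{proof}
We have $C^*_r(G)=C(\Omega^\Gamma)\rtimes_r\Gamma$. So the reduced norm is the supremum of the norms in the representations $\pi_\omega$ induced from the points $\omega\in\Omega^\Gamma$. They act on $\ell^2(\Gamma)$ by
\[
(\pi_\omega(s)\xi)(v)=\xi(vs),\qquad(\pi_\omega(f)\xi)(v)=f(\omega_v)\xi(v)\qquad(s\in S,\ f\in\C[Z]).
\]
Let $F(\omega)$ be the set of edges $(v,s)$ with $s\in\omega_v$ and $s^{-1}\in\omega_{vs}$. Then
\[
\langle\pi_\omega(T)\xi,\xi\rangle=Q_{F(\omega)}(\xi).
\]
At most $d$ edges of $F(\omega)$ meet each vertex, so the first inequality follows from Proposition~\ref{prop:subgraphs}.

The same description of the reduced norm holds for $G_n=Z\wr\Gamma_n$. By (S1) the Cayley graph of $\Gamma_n$ contains a copy $Y$ of $Y_n^{(4)}$. Choose $\omega$ so that, for $v\in Y$, the set $\omega_v$ consists of the labels of the $d$ edges of $Y$ leaving $v$. The edges of $F(\omega)$ that meet $Y$ are then exactly those of $Y$.

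The exponent sum of labels defines a homomorphism $\pi_1(Y_n)\to\Z/4$, so it vanishes modulo $4$ on the closed paths of $Y$. Hence there is a function $h$ from the vertices of $Y$ to $\Z/4$ with $h(vs)=h(v)+1$ for every edge $(v,s)$ of $Y$. Put $\xi=i^{-h}$ on $Y$ and $\xi=0$ elsewhere. Each edge of $Y$ contributes $2$ to $Q_{F(\omega)}(\xi)$, so $Q_{F(\omega)}(\xi)=d\|\xi\|^2$. Therefore $\|T\|_{C^*_r(G_n)}\ge d$ for all $n$.

Since $Z$ is abelian, $G$ is the quotient of $W$ by the relations of $\Gamma$ and the commutators $[z,wz'w^{-1}]$, for $z,z'\in Z$ and all $w\in\mathbb F_S$. The same holds for $G_n$ and $\Gamma_n$. So Proposition~\ref{prop:covers} applies and gives the second inequality.

The last assertion follows from Remark~\ref{rem:haagerup}, because wreath products preserve the Haagerup property \cite{CSV}.
\end{proof}

\subsection{Failure of Morita invariance for actions}

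\begin{theorem}\label{thm:actions}
Let $H$ be a discrete group that contains one of the groups $G$ of Theorem~\ref{thm:gap}.
\begin{enumerate}
\item For no exact Morita compatible crossed product $\tau$ is the quotient map $\C\rtimes_\tau H\to C^*_r(H)$ injective.
\item The smallest exact crossed product $\rtimes_\ex$ of $H$ is not Morita compatible.
\item If $C^*_r(H)$ is simple, then $\C\rtimes_\ex H$ and $\Kb_H\rtimes_\ex H$ are not Morita-Rieffel equivalent, although the two actions are Morita equivalent.
\end{enumerate}
There is such an $H$, with $C^*_r(H)$ simple, which is finitely generated and has the Haagerup property. There is also one which is finitely presented.
\end{theorem}
\begin{proof}
A Fell bundle over $G$ becomes one over $H$ when extended by zero. Composing this operation with the functor $\eps$ of $H$ gives an exact crossed product functor for $G$, which must dominate the functor $\eps$ of $G$. Let $\chi\in\ell^\infty(H/G)$ be the indicator function of the coset $G$. The corner that $\chi$ cuts out of the Fell bundle of $\ell^\infty(H/G)$ is $\C\times G$ extended by zero. By the hereditary subbundle property (Theorem~\ref{thm:smallest}),
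\[
1010\le\|T\|_{C^*_\eps(G)}\le\|\chi T\chi\|_{\ell^\infty(H/G)\rtimes_\eps H}\le\|T\|_{C^*_\eps(H)} .
\]
On the other hand $\|T\|_{C^*_r(H)}=\|T\|_{C^*_r(G)}\le950$. Now (1) follows from Theorem~\ref{thm:bgw}, and (2) follows from (1) and Remark~\ref{rem:BG}.

By Theorem~\ref{thm:bgw}, the element $j\circ T$ has norm at least $1010$ in $\Kb_H\rtimes_\ex H$. Its norm in $\Kb_H\rtimes_rH$ is at most $950$. So $\Kb_H\rtimes_\ex H$ is not simple. Since $\C\rtimes_\ex H=C^*_r(H)$, this proves (3).

The group $G*\Z$ has simple reduced $C^*$-algebra \cite{PS}, and it has the Haagerup property if $G$ does \cite{CCJJV}. For the choice $Y_n=\Theta_n$, the presentation of $G$ in the proof of Theorem~\ref{thm:gap} is recursively enumerable. Then $G$ embeds in a finitely presented group $H_0$ \cite{Hi}, and we take $H=H_0*\Z$.
\end{proof}

\subsection{A complement on \texorpdfstring{$K$}{K}-theory}
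For a countable group with the Haagerup property the map $C^*_\eps(G)\to C^*_r(G)$ is an isomorphism in $K$-theory \cite{BEW1}. So $K$-theory does not detect the example above. It can detect other examples. The next proposition uses the twisting argument of \cite{Ma,HS}. More general classes of degree two are treated in \cite{ABES} for finitely presented groups.

\begin{proposition}\label{prop:bott}
Let $\Z^2$ be a subgroup of a discrete group $G$, and suppose that some class in $H^2(G;\mathbb R)$ restricts nontrivially to it. Then the Bott class $\beta\in K_0(C^*(\Z^2))$ has infinite order in $K_0(C^*_\eps(G))$.
\end{proposition}
\begin{proof}
Represent the class by a normalized cocycle $c$, scaled so that $c(a,b)-c(b,a)=1$ for the generators $a,b$ of $\Z^2$. For $\delta\in[0,1]$ let $\Ecal^\delta$ be the bundle $C[0,\delta]\times G$, with product twisted by the functions $\theta\mapsto e^{2\pi i\theta c(s,t)}$. The kernels of the restrictions $\Ecal^1\to\Ecal^\delta$, $\delta>0$, exhaust the kernel of $\Ecal^1\to\Ecal^0$. By exactness, $C^*_\eps(G)$ is the inductive limit of the algebras $C^*_\eps(\Ecal^\delta)$ as $\delta\to0$. In the same way $C^*(\Z^2)$ is the limit of the algebras $C^*(\Ecal^\delta|_{\Z^2})$.

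So $\beta$ lifts to a class $\beta'\in K_0(C^*(\Ecal^\delta|_{\Z^2}))$ for some $\delta>0$. For small $\theta$, its image in the rotation algebra at $\theta$ has trace $\pm\theta$ \cite{El}. Suppose that $k\beta$ vanishes in $K_0(C^*_\eps(G))$. After shrinking $\delta$, the class $k\beta'$ vanishes in $K_0(C^*_\eps(\Ecal^\delta))$. The traces $f\mapsto f(e)(\theta)$ on this algebra give $k\theta=0$ for small $\theta>0$. Thus $k=0$.
\end{proof}

\begin{remark}
The preprint \cite{OAI1} (see the summary in \cite[\S9.4.2]{Xie}) constructs a finitely generated torsion-free group which satisfies the hypothesis of Proposition~\ref{prop:bott} and for which $\beta$ vanishes in $K_0(C^*_r(G))$. Granting that result, $K_0(C^*_\eps(G))\to K_0(C^*_r(G))$ is not injective for that group, even rationally. This gives a second route to a negative answer to the two questions of \cite{BEW2}. None of the theorems above depends on it.
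\end{remark}

\end{document}
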